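\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\cp}{{\cap}}
\newcommand{\cu}{{\cup}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bmm}{\mathbf{m}}

\begin{document}

\title{Gluing tight contact structures along tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the tight contact structures on a 3-manifold in terms of those on the manifold cut open along a torus, with no assumption of universal tightness. We deduce that a contact structure stays tight under all additions of Giroux torsion along a system of tori exactly when its pieces stay tight after infinitely twisting ends are attached, and that the resulting families decompose uniquely as a product over the pieces. We then classify, on plumbed 3-manifolds with arbitrary weights, the tight contact structures that have Giroux torsion along the tori separating the Seifert pieces.
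\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A classification of tight contact structures usually starts by cutting the manifold into pieces on which the answer is known. One must then decide which of the reglued structures are tight and which are isotopic. For spheres this was settled by Colin: the tight structures on a connected sum correspond bijectively to pairs of tight structures on the summands (\cite{C1}, \cite{DG2}). For tori, the basic result is again Colin's (\cite{C2}, see also \cite{HKM}): universally tight structures glued along incompressible pre-Lagrangian tori are universally tight. This says nothing about virtually overtwisted structures. Honda's state traversal \cite{H3} does apply to them, but it requires following a torus through positions with arbitrarily many dividing curves.

This difficulty is visible already on plumbed 3-manifolds. In \cite{S}, Simone classified the tight structures on the boundaries $Y_\pm$ of certain plumbings consisting of a cycle with one leg. His treatment of Giroux torsion relies on weak fillability, which is lost when torsion is added along a separating torus \cite{GH}. Etnyre, Min and Mukherjee dealt with torsion in torus knot complements \cite{EMM}. Shah and Simone \cite{SS} gave upper bounds for a family of plumbings with a separating torus, left their sharpness open, and asked under what conditions adding Giroux torsion preserves tightness (Question 1 of \cite{SS}).

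Our first result is a gluing theorem for any torus $T$ in any closed oriented 3-manifold $M$. A \textit{state} is an isotopy class of contact structures on $M$ cut along $T$, with convex boundary and with the same dividing set on both copies of $T$. We call a state \textit{tight} if this structure on the cut manifold is tight. A state is \textit{minimal} if the dividing set consists of two essential curves. It is \textit{rigid} if the dividing set consists of at least four essential curves and neither side of $T$ has a bypass along an arc meeting three distinct curves. Two minimal states are \textit{equivalent} if they are related by moves of two kinds. The first carries a basic slice from one side of $T$ to the other. The second, the \textit{flip} of Definition \ref{def:moves}, passes through a single state with four dividing curves.

\beg{}in{thm}\label{thm:gluing}
Gluing defines a bijection onto the set of isotopy classes of tight contact structures on $M$ from the disjoint union of
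\begin{itemize}
\item the set of tight rigid states, and
\item the set of equivalence classes of minimal states all of whose members are tight.
\end{itemize}
If $\xi$ comes from a tight rigid state, then no convex torus isotopic to $T$ has fewer dividing curves than this state.
\end{thm}

We next turn to Giroux torsion. Let $\zeta=\ker(\cos t\,dx-\sin t\,dy)$ on $T^2\times\R$, and let $T=T_1\sqcup\dots\sqcup T_m$ be a system of parametrized tori in $M$. We say $\xi$ is \textit{linear along $T$} if near each $T_e$ it equals $\zeta$, with $T_e=\{t=\theta_e\}$. Up to isotopy, this means that the tori are pre-Lagrangian. For $\bn\in\Z_{\ge0}^m$, let $\xi_{\bn}$ be the result of inserting $T^2\times[\theta_e,\theta_e+2\pi n_e]$ along each $T_e$. We call $\xi$ \textit{stably tight} if every $\xi_{\bn}$ is tight. The \textit{completion} $\widehat\xi$ is obtained by cutting along $T$ and attaching $T^2\times[\theta_e,\infty)$ to the lower side and $T^2\times(-\infty,\theta_e]$ to the upper side of each $T_e$.

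\begin{thm}\label{thm:torsion}
Let $\xi$ be linear along $T$.
\begin{enumerate}
\item[(a)] $\xi$ is stably tight if and only if $\widehat\xi$ is tight.
\item[(b)] If $\xi_{\bn}$ is tight for some $\bn$, then $\xi$ is tight. Moreover, $\xi'_{\bn}$ is isotopic to $\xi_{\bn}$ for every $\xi'$ that is isotopic to $\xi$ and linear along $T$.
\end{enumerate}
\end{thm}

Part (a) shows that the question of Shah and Simone, asked for all amounts of torsion, can be decided one piece at a time. The pieces are also unique. For a compact 3-manifold $N$ bounded by tori, let $\widehat N$ be $N$ with cylindrical ends attached. Let $\mathcal C(N)$ be the set of tight structures on $\widehat N$ that equal $\zeta$ outside a compact set, up to compactly supported isotopy. Translating one end by $2\pi$ defines a permutation of $\mathcal C(N)$, which we call a \textit{shift}. The numbers $\theta_e$ are defined only modulo $2\pi$, and changing $\theta_e$ shifts the two ends at $T_e$ by opposite amounts. Two completions are \textit{equivalent} if they are isotopic for some choices of the $\theta_e$. Finally, stably tight structures $\xi$ and $\xi'$ lie in the same \textit{family} if some $\xi_{\bmm}$ is isotopic to some $\xi'_{\bn}$.

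\begin{thm}\label{thm:product}
Isotopic stably tight structures have equivalent completions. If $N_1,\dots,N_r$ are the components of $M$ cut along $T$, then completion induces a bijection
$$\{\text{families of stably tight structures on }M\}\longrightarrow\prod_{v=1}^r\big(\mathcal C(N_v)/\text{shifts}\big).$$
In particular, the set of families does not depend on the maps used to glue the pieces.
\end{thm}

This is the analogue for tori of Colin's theorem on connected sums. For Seifert pieces it can be made explicit. Say that a contact structure \textit{has torsion along $T$} if it is isotopic to some $\xi_{(1,\dots,1)}$.

\begin{thm}\label{thm:graph}
Suppose $M$ is connected, $T\neq\emptyset$, and each $N_v$ is Seifert fibered over an orientable surface.
\begin{enumerate}
\item[(a)] Every tight structure with torsion along $T$ is stably tight.
\item[(b)] Two such structures are isotopic if and only if their completions are equivalent.
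\item[(c)] $\mathcal C(N_v)$ is in bijection with the set of admissible diagrams of Definition \ref{def:diagram}. A diagram consists of a multicurve on the base and a tight structure on a neighborhood of each singular fiber.
\item[(d)] Every family contains infinitely many isotopy classes.
\end{enumerate}
\end{thm}

Here is the resulting count in the trivalent case. Consider a plumbing of disk bundles over spheres along a connected graph with valences at most three. Call the trivalent vertices \textit{nodes}, and assume that some chain joins two (possibly equal) nodes. Let $T$ consist of one torus from each such chain. We normalize each leg to have weights $(-z_1,\dots,-z_l)$, read from its node, with all $z_i\ge2$, and we put $w(z)=(z_2-1)\cdots(z_l-1)$. All other weights, and the signs of the edges, are arbitrary.

\begin{cor}\label{cor:count}
The tight structures with torsion along $T$ on the boundary of this plumbing form exactly $\prod_v f(v)$ families, where $v$ runs over the nodes and
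$$f(v)=\begin{cases}2&\text{if $v$ has no legs,}\\ z_1\,w(z)&\text{if $v$ has one leg $z$,}\\ 2\,w(z)\,w(z')&\text{if $v$ has two legs $z,z'$.}\end{cases}$$
\end{cor}

For $Y_\pm$ this gives Simone's number $z_1(z_2-1)\cdots(z_l-1)$. Unlike \cite{S} and \cite{SS}, we allow any number of nodes and indefinite plumbings.

\begin{remark}
Theorem \ref{thm:graph} does not enumerate the tight structures that lack torsion along some component of $T$. Theorem \ref{thm:gluing} applies to them, but using it requires knowing the tight structures on the pieces for all boundary slopes. For closed $M$, the first assertion of Theorem \ref{thm:torsion}(b) can also be deduced from \cite{W}, which we do not use.
\end{remark}

The proof of Theorem \ref{thm:gluing} rests on an observation of Honda \cite{H4}: removing a nonrotative layer from the inside of a manifold is the same as attaching a suitable one to the outside (compare the templates of \cite{HKM}). We use it to show that different ways of lowering the number of dividing curves commute, and then argue as in Newman's diamond lemma \cite{N}. Section \ref{cst} collects the convex surface theory we need. Theorem \ref{thm:gluing} is proved in Section \ref{sec:gluing}, Theorems \ref{thm:torsion} and \ref{thm:product} in Section \ref{sec:torsion}, and Theorem \ref{thm:graph} in Section \ref{sec:graph}. Section \ref{sec:count} contains the counts.

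\section{Results from convex surface theory}\label{cst}

Contact structures are positive and cooriented. For the sake of induction, in Sections \ref{cst}--\ref{sec:torsion} we allow $M$ to be disconnected and to have cylindrical ends. In that case contact structures are fixed outside a compact set and isotopies have compact support.

A \textit{layer} is an isotopy class, rel boundary, of contact structures on $T^2\times[0,1]$ with convex boundary. By Giroux flexibility we record only the dividing sets on the boundary. We write $AB$ for the layer $B$ stacked on top of $A$. An isotopy of dividing sets determines a layer, which we call \textit{invertible}.

Let $T\subset M$ be a single cooriented torus, and let $X$ be a contact structure with convex boundary on $M$ cut along $T$. The \textit{bottom} of $X$ is the copy of $T$ above which $X$ lies, and the \textit{top} is the other copy. We write $AXB$ for $X$ with $A$ attached to the bottom and $B$ to the top. States are considered up to $X\mapsto hXh^{-1}$ with $h$ invertible. Moving $T$ across a layer $A$ replaces a state $AX_0$ by $X_0A$ or conversely. We call this a \textit{transfer}.

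\begin{thm}[Isotopy discretization \cite{C1}, \cite{H3}]\label{thm:discrete}
Two states determine isotopic contact structures on $M$ if and only if they are related by a sequence of transfers. A contact structure on $M$ is tight if and only if all of its states are tight.
\end{thm}

\subsection{Invariant contact structures}
Let $\ker(u\,dx+\beta)$ be an $S^1$-invariant contact structure on $S^1\times B$, where $B$ is an oriented surface. The zero set $\Delta$ of $u$ is a multicurve, and the regions of $B\setminus\Delta$ carry the sign of $u$. The fibers over $\Delta$ are Legendrian with twisting number $0$. If a closed curve $c$ crosses $\Delta$ in $2k>0$ points, then the torus over $c$ is convex, with one dividing curve over each interval of $c\setminus\Delta$.

\begin{lem}[\cite{L}, \cite{G2}]\label{lem:lutz}
Invariant contact structures that agree near the boundary and have isotopic signed multicurves are isotopic rel boundary. Every signed multicurve that meets the closure of each of its regions is realized, with any compatible germ along the boundary.
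\end{lem}

\begin{lem}\label{lem:ot}
Suppose a contact manifold contains an invariant piece $S^1\times B$, and the torus over a closed component $C$ of $\Delta$ bounds a solid torus whose meridian is not the fiber. If the region on the other side of $C$ is adjacent to $\Delta\setminus C$, then the manifold is overtwisted.
\end{lem}

\begin{proof}
Over this region the structure is $\ker(dx+\lambda)$, where $\lambda=\beta/u$. The form $d\lambda$ is an area form with infinite area near each point of $\Delta$. Move a curve $c$ parallel to $C$ from near $C$ until it approaches $\Delta\setminus C$. By Stokes' theorem, $\int_c\lambda$ takes every real value. So for some $c$ the torus over $c$ is linearly foliated by meridians. These are Legendrian unknots with $tb=0$.
\end{proof}

Fix a dividing set on $T^2$ with $2k\geq4$ essential curves, and write $T^2\times[0,1]$ as the product of an annulus with a circle in the direction of these curves. A boundary circle of the annulus has $2k$ marked points. The intervals between them, indexed by $\Z/2k$, correspond to the dividing curves. Multicurves in the annulus define layers, and those consisting only of arcs from bottom to top are invertible.

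The \textit{cap} $\cp_i$ is the layer whose multicurve has one arc cutting off the interval $i$ of the bottom circle, and $2k-2$ arcs from bottom to top. It is the layer created by attaching a bypass along an arc meeting the curves $i-1,i,i+1$. The \textit{cup} $\cu_i$ is the same layer upside down. Each is defined up to an invertible layer on the side with fewer curves.

If $j=i\pm1$, the intervals $i$ and $j$ together have three endpoints. We then normalize $\cp_i$ and $\cu_j$ by joining the unused point of this triple to the middle position and keeping all arcs outside the triple vertical. Lemmas \ref{lem:lutz} and \ref{lem:ot} give the following relations.
\begin{enumerate}
\item[(R1)] If $j=i\pm1$, then $\cu_j\cp_i$ is the $I$-invariant layer.
\item[(R2)] $\cu_i\cp_i$ is overtwisted.
\item[(R3)] Caps and cups supported on disjoint sets of consecutive marked points commute.
\end{enumerate}

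\begin{thm}[\cite{G1}; Sections 4 and 5 of \cite{H1}; \cite{H4}]\label{thm:factor}
Every tight layer is a product of caps, cups, invertible layers and basic slices. A tight layer with two dividing curves on each boundary component is invertible or a product of basic slices.
\end{thm}

\subsection{Twisting}\label{twist}
Call $\theta$ \textit{rational} if $\zeta$ induces a foliation by closed leaves on $T^2\times\{\theta\}$. For the circle action along these leaves, the multicurve of $\zeta$ consists of the circles $t\in\theta+\pi\Z$. Let $T_\theta$ be the convex torus over a curve that is close to the circle $t=\theta$ and crosses it twice. Let $H^-_\theta$ and $H^+_\theta$ be the parts of $T^2\times\R$ below and above $T_\theta$, and let $L[\theta,\theta']$ be the layer between $T_\theta$ and $T_{\theta'}$. The two basic slices with given boundary slopes are of the form $L[\theta,\theta']$ and $L[\theta+\pi,\theta'+\pi]$ (\cite{H1}).

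Put $L_\theta=L[\theta,\theta+2\pi]=L[\theta-2\pi,\theta]$. Its multicurve consists of an arc cutting off one interval of the bottom circle, an essential circle, and an arc cutting off the interval of the \textit{opposite} sign in the top circle. Replacing $\theta$ by $\theta+\pi$ reverses the signs. Since no arc runs from bottom to top, $L_\theta$ absorbs invertible layers, and so do $H^\pm_\theta$. Hence they can be attached unambiguously to any convex torus with two dividing curves of the appropriate slope. We then call $\theta$ an \textit{angle} for that torus. Its angles form a coset of $\pi\Z$.

The map $(x,y,t)\mapsto(x,-y,-t)$ preserves $\zeta$, so every statement below has an upside-down version, which we use without comment.

\begin{lem}\label{lem:sign}
For rational $\theta<\theta'$, the layer $L_\theta\,L[\theta+\pi,\theta'+\pi]$ is overtwisted.
\end{lem}

\begin{proof}
A collar of the bottom of the second factor is invariant, and its multicurve is an arc. This arc cuts off the same interval as the top arc of $L_\theta$. The two arcs form a contractible circle, and Lemma \ref{lem:ot} applies.
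\end{proof}

\section{Proof of Theorem \ref{thm:gluing}}\label{sec:gluing}

\begin{definition}\label{def:moves}
A \textit{reduction} replaces a state $\cp_iX_0$ by $X_0\cp_i$, or a state $X_0\cu_i$ by $\cu_iX_0$. Thus the states with no reductions are the minimal and the rigid ones.

Now consider a dividing set with four curves, and normalize $\cp_1$ and $\cp_3$ so that $\cu_2\cp_1$ and $\cu_2\cp_3$ are both $I$-invariant. If $\cp_1X_0=\cp_3X_0$, a \textit{flip} exchanges the minimal states $X_0\cp_1$ and $X_0\cp_3$. The upside-down move is also called a flip. A \textit{move} is a flip or the transfer of a basic slice.
\end{definition}

A flip is a composition of two transfers, so moves do not change the glued contact structure up to isotopy. For adjacent intervals $i$ and $j$ and any state $X$, define a new state
$$r_{j,i}(X)=\cu_j\,X\,\cp_i.$$

\begin{lem}\label{lem:formula}
If $X=\cp_iX_0$, then $X_0\cp_i=r_{j,i}(X)$ for both $j=i\pm1$. If $X=X_0\cu_j$, then $\cu_jX_0=r_{j,i}(X)$ for both $i=j\pm1$. In particular, a reduction does not depend on how the cap or cup is embedded in $X$. A state that has a tight reduction is tight.
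\end{lem}

\begin{proof}
If $X=\cp_iX_0$, then $X_0=\cu_jX$ by (R1), which gives the formula. It also shows that $X$ embeds in $X_0$, and hence in $X_0\cp_i$. The other case is the same upside down.
\end{proof}

\begin{lem}\label{lem:diamond}
Let $X$ be a state with $2k$ dividing curves, and let $Y$ and $Z$ be reductions of $X$ with $Y$ tight. Then one of the following holds:
\begin{itemize}
\item $Y=Z$;
\item $k\geq3$, and $Y$ and $Z$ have a common reduction;
\item $k=2$, and $Y$ and $Z$ are equivalent minimal states.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma \ref{lem:formula}, $X$ is tight. Each of the two reductions comes from a cap at the bottom of $X$ or a cup at the top. Let $i$ and $j$ be their intervals.

Suppose $i=j$. If both are caps or both are cups, then $Y=Z$ by Lemma \ref{lem:formula}. If $X=\cp_iX_0=X_1\cu_i$, then the two reductions are $\cu_{i+1}X_1\cu_i\cp_i$ and $\cu_i\cp_iX_0\cp_{i+1}$. Both are overtwisted by (R2), which is a contradiction.

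Suppose $j=i\pm1$. If one is a cap and the other a cup, then $Y=Z$ by Lemma \ref{lem:formula}. If $X=\cp_iX_0=\cp_jX_1$, then $X_0=\cu_jX=\cu_j\cp_jX_1$ is overtwisted. This is impossible, since $X_0\subset X$. Two cups are excluded in the same way.

In the remaining cases the intervals $i$ and $j$ have no common endpoint. Suppose $k\geq3$. There are at least two other marked points, so we can enlarge the two pairs of endpoints to disjoint triples of consecutive points. By Lemma \ref{lem:formula}, $Y=r(X)$ and $Z=r'(X)$, where $r$ and $r'$ are operations of the form $r_{*,*}$ supported on these triples. By (R3), the cap or cup of $X$ that defines $Z$ commutes past the layers attached by $r$, so it is still present in $Y$. Hence $r'r(X)$ is a reduction of $Y$. Likewise $rr'(X)$ is a reduction of $Z$. These are equal by (R3).

Finally suppose $k=2$, and number the intervals so that $\{i,j\}=\{1,3\}$. If $X=\cp_1X_0=\cp_3X_1$, then $X_0=\cu_2X=X_1$, so $Y$ and $Z$ differ by a flip. Two cups are treated in the same way. If $X=\cp_1X_0=X_1\cu_3$, put $W=\cu_2X_1$. Then $X_0=\cu_2X=W\cu_3$, so $X=\cp_1W\cu_3$. The two reductions are $W\cu_3\cp_1$ and $\cu_3\cp_1W$. The layer $\cu_3\cp_1$ is tight because it lies in $Y$. By Theorem \ref{thm:factor}, $Y$ and $Z$ differ by transfers of basic slices.
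\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gluing}]
Let $\mathcal A$ consist either of one tight rigid state, or of an equivalence class of minimal states all of which are tight. Let $\mathcal G$ be the set of states from which a member of $\mathcal A$ can be reached by a finite, possibly empty, sequence of reductions. Every member of $\mathcal G$ is tight by Lemma \ref{lem:formula}.

We claim that every reduction $Z$ of a state $X\in\mathcal G$ lies in $\mathcal G$, and argue by induction on the number of dividing curves of $X$. Members of $\mathcal A$ have no reductions, so $X$ has a reduction $Y\in\mathcal G$. Apply Lemma \ref{lem:diamond}. If $Y=Z$, we are done. If $Y$ and $Z$ have a common reduction, it lies in $\mathcal G$ by the inductive hypothesis for $Y$, so $Z\in\mathcal G$. If $Y$ and $Z$ are equivalent minimal states, then $Y\in\mathcal A$ and so $Z\in\mathcal A$. This proves the claim.

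It follows that $\mathcal G$ is closed under all transfers. Indeed, a layer contained in a member of $\mathcal G$ is tight, so by Theorem \ref{thm:factor} it suffices to transfer one cap, cup or basic slice at a time. The transfer of a cap or cup is a reduction or the inverse of one, and both preserve $\mathcal G$. A basic slice can be transferred only in a minimal state, and the minimal states in $\mathcal G$ belong to $\mathcal A$.

By Theorem \ref{thm:discrete}, $\mathcal G$ is the set of all states of the contact structure $\xi$ obtained by gluing a member of $\mathcal A$, and $\xi$ is tight. Since $\mathcal A$ is the set of members of $\mathcal G$ with no reductions, it is determined by the isotopy class of $\xi$. So the gluing map is well defined and injective. The last assertion of the theorem holds because reductions lower the number of dividing curves. For surjectivity, take a state of a given tight structure with the fewest dividing curves. It is rigid or minimal, and every state related to it by transfers is tight.
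\end{proof}

\section{Proofs of Theorems \ref{thm:torsion} and \ref{thm:product}}\label{sec:torsion}

We begin with a single torus. If $\xi$ is linear along $T$, we may assume that $\theta$ is rational and replace $T$ by $T_\theta$. This gives a minimal state $X$ with angle $\theta$. Then $XL_\theta^n$ and $L_\theta^nX$ are states of $\xi_n$, and $\widehat\xi=H^-_\theta XH^+_\theta$.

\begin{lem}\label{lem:move}
Let $X$ be a minimal state with an angle $\theta$ such that $L_\theta X$ and $XL_\theta$ are tight, and let $X'$ be obtained from $X$ by one move. Then $X'$ has an angle $\theta'$ such that
$$H^-_{\theta'}X'H^+_{\theta'}=H^-_\theta XH^+_\theta,$$
and such that $X'L_{\theta'}^n$ and $XL_\theta^n$ are related by transfers for every $n\geq1$.
\end{lem}

\begin{proof}
Suppose first that $X=AX_0$ and $X'=X_0A$, where $A$ is a basic slice. Since $L_\theta A$ is tight, Lemma \ref{lem:sign} shows that $A=L[\theta,\theta']$ for some $\theta'$. The conclusions follow from the identities
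$$H^-_{\theta'}=H^-_\theta A,\qquad AH^+_{\theta'}=H^+_\theta,\qquad L_\theta^nA=AL^n_{\theta'}.$$

Now suppose that $X=X_0\cp_1$ and $X'=X_0\cp_3$, where $\cp_1X_0=\cp_3X_0$. The intervals $1$ and $3$ have the same sign, say $\epsilon$. We claim that the bottom arc of $L_\theta$ cuts off an interval of sign $\epsilon$.

If not, the top arc of $L_\theta$ cuts off an interval of sign $\epsilon$. Let $D$ be the layer with two marked points on the bottom and four on top whose multicurve consists of three arcs:
\begin{itemize}
\item the bottom arc of $L_\theta$;
\item an arc cutting off the top interval $3$;
\item an arc joining the endpoints of the top interval $1$ the long way around, so that it encloses the intervals $2$, $3$ and $4$.
\end{itemize}
In $D\cp_1$ the last arc closes up to an essential circle, so $D\cp_1=L_\theta$. In $D\cp_3$ the second arc closes up to a contractible circle, so $D\cp_3$ is overtwisted by Lemma \ref{lem:ot}. Thus $L_\theta X_0=D\cp_1X_0=D\cp_3X_0$ is overtwisted. But $L_\theta X_0\subset L_\theta X$, and the claim follows.

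By the claim, $\cp_1L_\theta$ and $\cp_3L_\theta$ have the same multicurve: arcs cutting off the bottom intervals $1$ and $3$, an essential circle, and the top arc of $L_\theta$. Hence $X'L_\theta=XL_\theta$. Both conclusions now hold with $\theta'=\theta$, because $H_\theta^+$ begins with $L_\theta$.
\end{proof}

\begin{lem}\label{lem:angle}
Let $X'$ be the minimal state of a structure that is linear along $T$ at the level $\theta''$. If $\theta'$ is an angle for $X'$ and $L_{\theta'}X'$ is tight, then $\theta'\equiv\theta''\pmod{2\pi}$.
\end{lem}

\begin{proof}
We have $\theta'\equiv\theta''\pmod\pi$, and $X'$ begins with a layer $L[\theta'',\theta''+\delta]$. Apply Lemma \ref{lem:sign}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
(a) Every compact subset of $\widehat\xi$ embeds in some $\xi_{\bn}$, so stable tightness implies that $\widehat\xi$ is tight. For the converse it suffices to show that $\xi$ is tight, since the completion of $\xi_{\bn}$ is a shift of $\widehat\xi$.

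Let $m=1$. By repeated use of Lemma \ref{lem:move}, every minimal state equivalent to $X$ has completion $\widehat\xi$ for some angle. Each of these states is therefore tight, and $\xi$ is tight by Theorem \ref{thm:gluing}. For $m>1$, complete $\xi$ along $T_1$ only. The result is linear along the other $m-1$ tori, and its completion along them is $\widehat\xi$. It is tight by induction, and the case $m=1$ applies.

(b) By changing one coordinate of $\bn$ at a time, we reduce to $m=1$ and $n\geq1$. The states $XL_\theta^n$ and $L^n_\theta X$ of $\xi_n$ are tight. By repeated use of Lemma \ref{lem:move}, every minimal state $X'$ equivalent to $X$ has an angle $\theta'$ for which $X'L^n_{\theta'}$ is a state of $\xi_n$. So each such $X'$ is tight, and $\xi$ is tight by Theorem \ref{thm:gluing}. If $\xi'$ is isotopic to $\xi$ and linear along $T$, then its minimal state $X'$ is equivalent to $X$, again by Theorem \ref{thm:gluing}. By Lemma \ref{lem:angle}, $X'L^n_{\theta'}$ is a state of $\xi'_n$. Hence $\xi'_n$ is isotopic to $\xi_n$.
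\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
Let $\xi$ and $\xi'$ be isotopic and stably tight. If $m=1$, their minimal states are equivalent by Theorem \ref{thm:gluing}, and their completions are equivalent by Lemmas \ref{lem:move} and \ref{lem:angle}. If $m>1$, the same argument applies to the completions along $T_1$ alone, which are tight by Theorem \ref{thm:torsion}(a). After adjusting $\theta_1$, these are isotopic structures that are stably tight along the remaining tori, and we conclude by induction.

It follows that the map in the theorem is well defined. Note that $\xi_{\bn}$ is obtained from $\widehat\xi$ by truncating the two ends at each $T_e$ and identifying them by a translation of length $2\pi n_e$. For large $\bn$ the truncated manifold contains the support of any given compactly supported isotopy. So if the completions of $\xi$ and $\xi'$ agree up to shifts, then $\xi_{\bmm}$ is isotopic to $\xi'_{\bn}$ for suitable large $\bmm$ and $\bn$. This proves injectivity. Any elements of the sets $\mathcal C(N_v)$ can be truncated and glued in the same way, and the result is stably tight by Theorem \ref{thm:torsion}(a). This proves surjectivity.

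Finally, a linear change of coordinates on $T^2$ preserves $\zeta$ up to a reparametrization of $t$. So the target of the bijection does not depend on the gluing maps.
\end{proof}

\section{Proof of Theorem \ref{thm:graph}}\label{sec:graph}

\subsection{Diagrams}
Let $N$ be a Seifert fibered space over an orientable surface with nonempty boundary. Then $\widehat N$ is obtained from $S^1\times B$, where $B$ is a surface with cylindrical ends, by $(-p_j/q_j)$-surgeries on the fibers over finitely many points $P_j$. We may take $p_j/q_j>1$. On each end $\zeta$ is invariant, and its multicurve is an infinite sequence of circles, which we call \textit{standard}.

Suppose the multicurve of an invariant structure passes through a point $P$, so that the fiber $F$ over $P$ is Legendrian. Contact $(-p/q)$-surgery on $F$ replaces its standard neighborhood by a solid torus $V$ with a tight structure $\eta$. Write $p/q=[z_1,\dots,z_l]$ with all $z_i\geq2$. By \cite{H1}, there are $z_1(z_2-1)\cdots(z_l-1)$ choices of $\eta$. They are distinguished by the relative Euler number $\rho(\eta)$ on a meridian disk, and $|\rho(\eta)|\le p-1$. By \cite{DG1}, they are obtained by Legendrian surgery on the possible stabilizations of a link whose first component $K$ is $F$ stabilized $z_1-1$ times.

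The layer between the standard neighborhoods of $F$ and of a single stabilization of $F$ is a basic slice. By Section \ref{twist}, a collar of its outer boundary is invariant, and the multicurve there is one arc. This arc passes on one side of $P$ or the other according to the stabilization. We give the stabilization the sign of the region that then contains $P$. We call $\eta$, or the point $P$, \textit{positive} or \textit{negative} if all stabilizations of $K$ have that sign. In these cases it is \textit{pure}, and otherwise it is \textit{mixed}.

\begin{definition}\label{def:diagram}
A \textit{diagram} $(\Delta,\eta)$ consists of a choice of $\eta_j$ for every $j$, and a signed multicurve $\Delta\subset B$ that is standard outside a compact set, such that each pure point lies in a region of its own sign. We consider $\Delta$ up to compactly supported isotopy in the complement of the pure points; it may cross the mixed points. The diagram is \textit{admissible} if no component of $\Delta$ bounds a disk containing at most one pure point.
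\end{definition}

Given a diagram, push a finger of $\Delta$ through the region containing $P_j$ until it passes through $P_j$, for each $j$. Take the corresponding invariant structure and perform the contact surgeries given by the $\eta_j$. Call the result $\xi(\Delta,\eta)$. The same definitions make sense for circle bundles over closed surfaces, where we require $\Delta\ne\emptyset$.

\begin{lem}\label{lem:welldefined}
The isotopy class of $\xi(\Delta,\eta)$ depends only on the diagram.
\end{lem}

\begin{proof}
Suppose the knot $K$ for $\eta_j$ has a stabilization of sign $\epsilon$. Stabilizations commute, so we may perform this one first. Then the contact structure is invariant on a collar of $\partial V_j$ inside $V_j$, and its multicurve is $\Delta$ pushed off $P_j$ so that $P_j$ lies in a region of sign $\epsilon$. The structure on the smaller solid torus that remains depends only on $\eta_j$ and $\epsilon$. By Lemma \ref{lem:lutz}, the isotopy class is determined by the pushed-off multicurve, up to isotopy in the complement of the points $P_j$. In particular, it does not depend on the fingers. If $P_j$ is mixed, both signs $\epsilon$ are available, so $\Delta$ may be moved across $P_j$.
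\end{proof}

The possibility of moving twisting across a mixed singular fiber is what underlies the identifications in \cite{S}.

\subsection{The upper bound}
We use the following theorem of Giroux and Honda (Section 4 of \cite{G2} and of \cite{H2}). Let $B_0$ be a compact surface with nonempty boundary. A tight structure on $S^1\times B_0$ with two vertical dividing curves on each boundary torus is isotopic, rel boundary, to an invariant one. An invariant structure with such a boundary is tight if its multicurve has no contractible closed component.

\begin{prop}\label{prop:upper}
Let $\xi$ be a contact structure on $\widehat N$ that equals $\zeta$ near and beyond one chosen standard circle in each end. Suppose $\xi$ is tight near the compact part $N'$ that these circles cut off. Then an isotopy supported near $N'$ takes $\xi$ to some $\xi(\Delta,\eta)$, where $\Delta$ contains the chosen circles. If $\xi$ is tight, this diagram is admissible.
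\end{prop}

\begin{proof}
Make the singular fibers Legendrian and take standard neighborhoods. The boundary of $N'$ contains a Legendrian fiber with twisting number $0$. Join it by vertical annuli to these neighborhoods, one at a time. By the Imbalance Principle \cite{H1}, we can thicken them to disjoint solid tori $V_j$ with two vertical dividing curves. Replace each component of $\partial N'$ by a nearby torus $T_\theta$. The part between these tori and the $V_j$ is a product $S^1\times B_0$, which we may assume invariant.

By Lemma \ref{lem:sign}, attaching $L_{\theta+\pi}$ to $S^1\times B_0$ along $T_\theta$ gives an overtwisted manifold, so it creates a contractible circle. Hence the multicurve in $B_0$ has a boundary-parallel arc that completes the chosen standard circle. This proves the first assertion.

Suppose a component $C$ of $\Delta$ bounds a disk with at most one pure point. Move the mixed points out of this disk. The torus over $C$ then bounds a fibered solid torus. Since $B$ is not compact, the region outside $C$ has another boundary circle. So $\xi$ is overtwisted by Lemma \ref{lem:ot}.
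\end{proof}

\subsection{The lower bound}
We can \textit{close up} a diagram by cutting each end of $B$ along the curve under a distant torus $T_\theta$, and attaching a once-punctured torus with one boundary-parallel arc that completes the last circle. This preserves admissibility.

To prove tightness we use three facts about the contact homology algebra of a closed contact 3-manifold \cite{P}. It vanishes for overtwisted structures \cite{Y}. If it vanishes after a Legendrian surgery, then it vanishes before, because the cobordism induces a unital homomorphism. If it vanishes, then every contact form has a contractible closed Reeb orbit.

\begin{prop}\label{prop:tight}
If $(\Delta,\eta)$ is admissible, then $\xi(\Delta,\eta)$ is tight.
\end{prop}

\begin{proof}
By closing up, we may assume that the base is closed. Let $\xi_0$ be obtained by performing no surgery at the mixed points, and only the surgery on $K$ at each pure point. Then $\xi(\Delta,\eta)$ is obtained from $\xi_0$ by Legendrian surgery.

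At a pure point, $\xi_0$ has a singular fiber of order $z_1\geq2$. The basic slices of its solid torus all have the same sign, so this solid torus is universally tight \cite{H1}. It is therefore modeled on a $T^2$-invariant neighborhood of a transverse core, and the model is transverse to the Seifert fibers in its interior. Thus we may assume that $\xi_0$ is invariant under the Seifert circle action, is transverse to the fibers away from $\Delta$, and equals $\zeta$ near the tori over $\Delta$.

Choose an invariant contact form that is $T^2$-invariant near these tori and takes the value $\pm1$ on the generator of the action elsewhere. Its closed Reeb orbits are fibers, or essential curves on tori parallel to the tori over $\Delta$. By admissibility those tori are incompressible, so no closed orbit is contractible. The three facts above now imply that $\xi(\Delta,\eta)$ is tight.
\end{proof}

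\begin{lem}\label{lem:rigid}
Let $(\Delta,\eta)$ be an admissible diagram on a closed surface. Let $c$ be a simple closed curve that avoids the points $P_j$ and meets $\Delta$ in $2k\geq4$ points. If this number is minimal under isotopy in the complement of the pure points, then the torus over $c$ defines a tight rigid state.
\end{lem}

\begin{proof}
The state $X$ is tight by Proposition \ref{prop:tight}. Suppose that $X=\cp_iX_0$; cups are treated in the same way. Cut the base along $c$. To each of the two new boundary circles, glue a disk containing $k$ disjoint arcs that cut off alternate intervals. On the side of the cap, choose these so that one arc cuts off the interval $i$. Place one pure point of the appropriate sign in the half-disk $E$ that this arc cuts off, and add a handle to every other region of the two disks.

We claim that the new diagram is admissible. A disk bounded by one of its circles contains no handle, so it meets the added surfaces at most in $E$. If it misses $E$, it is a disk of the old diagram and contains at least two pure points. Otherwise it is the union of $E$ and a bigon between $c$ and $\Delta$. The bigon contains a pure point by minimality, and $E$ contains another. This proves the claim.

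By Proposition \ref{prop:tight}, the new contact manifold is tight. It is obtained by attaching the added pieces to $X=\cp_iX_0$. The arc of $\cp_i$ and the arc bounding $E$ form a circle around a single pure point, so the manifold is overtwisted by Lemma \ref{lem:ot}. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:distinct}
Distinct admissible diagrams give distinct elements of $\mathcal C(N)$.
\end{prop}

\begin{proof}
Suppose $\xi(\Delta,\eta)$ and $\xi(\Delta',\eta')$ are isotopic with compact support. We may assume that they agree near the tori $\partial V_j$. Consider the first obstruction to a compactly supported homotopy between these plane fields. It lies in $H^2_c(\widehat N)\cong H_1(N)$, and it vanishes. Outside the $V_j$ both plane fields are invariant, so this part contributes a multiple of the class $f$ of a regular fiber. The solid torus $V_j$ contributes $\pm\frac12(\rho(\eta_j)-\rho(\eta'_j))$ times its core. The group $H_1(N)/\langle f\rangle$ is the sum of a free abelian group and groups $\Z/p_j$ generated by the cores. Since $|\rho|\le p_j-1$, we get $\rho(\eta_j)=\rho(\eta_j')$ for all $j$. Hence $\eta=\eta'$, and the two diagrams have the same pure points.

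Close up both diagrams in the same way outside the support of the isotopy. We obtain isotopic contact structures, given by multicurves $\Delta_0$ and $\Delta_0'$ in a closed surface. Let $\Sigma$ be this surface with the pure points removed. By admissibility, all components of $\Delta_0$ and $\Delta_0'$ are essential and nonperipheral in $\Sigma$.

Suppose they are not isotopic in $\Sigma$. Then, after possibly exchanging them, some simple closed curve $c$ has geometric intersection numbers $i(c,\Delta_0)>i(c,\Delta'_0)$. Both numbers are even. We may assume that $i(c,\Delta_0)\geq4$. Indeed, otherwise $i(c,\Delta_0')=0$, and we replace $c$ by the image of a curve crossing $c$ under a high power of the Dehn twist along $c$.

By Lemma \ref{lem:rigid}, the torus over $c$ has a tight rigid state with $i(c,\Delta_0)$ dividing curves. The second diagram gives an isotopic convex torus with $\max\{2,i(c,\Delta_0')\}$ dividing curves, which is fewer. This contradicts Theorem \ref{thm:gluing}.

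So $\Delta_0$ and $\Delta_0'$ are isotopic in $\Sigma$. They lie in an essential subsurface whose complementary components are once-punctured tori, so they are isotopic within it. Thus $\Delta$ and $\Delta'$ are isotopic with compact support. Their signs agree because they agree in the ends.
\end{proof}

Lemma \ref{lem:welldefined} and Propositions \ref{prop:upper}, \ref{prop:tight} and \ref{prop:distinct} prove part (c) of Theorem \ref{thm:graph}.

\subsection{Gluing the pieces}
Let $\xi$ be tight and have torsion along $T$. It contains disjoint domains $T^2\times[\theta_e,\theta_e+2\pi]$. The fiber of the piece below $T_e$ is Legendrian at one level in $[\theta_e,\theta_e+\pi)$, and the fiber of the piece above is Legendrian at one level in $(\theta_e+\pi,\theta_e+2\pi]$. These levels bound disjoint copies $N_v'\subset M$ of the pieces. Applying Proposition \ref{prop:upper} to each $N'_v$ gives diagrams for $\widehat\xi$.

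\begin{proof}[Proof of (a)]
Suppose the diagram of $N_v$ has a circle $C$ bounding a disk with at most one pure point. If $C$ lies in the interior of the base of $N_v'$, then so does the region outside $C$. Otherwise the base is a disk, and we may take $C$ to be the circle under $\partial N_v'$. The next standard circle then still lies in the adjacent torsion domain. In both cases, the last paragraph of the proof of Proposition \ref{prop:upper} finds an overtwisted disk inside $M$. So all the diagrams are admissible, $\widehat\xi$ is tight by Proposition \ref{prop:tight}, and $\xi$ is stably tight by Theorem \ref{thm:torsion}(a).
\end{proof}

\begin{proof}[Proof of (b)]
One direction is Theorem \ref{thm:product}. For the other, let $\xi$ and $\xi'$ have equivalent completions. By (c), they have the same diagrams for suitable choices of the $\theta_e$. We rebuild both structures from these diagrams.

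Call a piece \textit{transparent} if its base is an annulus with no pure points. If $N_v$ is not transparent, each end has an innermost circle of $\Delta$ parallel to it in the complement of the pure points. By Lemma \ref{lem:welldefined}, we may assume that the structure equals $\zeta$ near and beyond these circles. If $N_v$ is transparent, choose any circle $c_v$ of $\Delta$ and move all the points $P_j$ onto it. We may then assume that the structure equals $\zeta$ on both sides of a thin neighborhood of $c_v$.

Each $T_e$ now has two levels: the level $a_e$ of the distinguished circle of the piece below it, and the level $b_e$ of that of the piece above it. These are determined by counting circles from infinity. If $a_e<b_e$ for all $e$, we can truncate at intermediate levels and glue. The isotopies of Lemma \ref{lem:welldefined} can be supported in the truncated pieces, so the result $\xi(c)$ depends only on the diagrams and on $c=(c_v)$.

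The transparent pieces are arranged in strings or in a cycle. Coorient the tori consistently along these, and number the circles of each transparent piece by integers increasing upward. Call $c$ \textit{ample} if the inequalities $a_e<b_e$ still hold when $c_v+1$ is used at the upper end of every transparent piece. If $c$ is ample, we can truncate so that each transparent piece contains both $c_v$ and $c_v+1$. Hence $\xi(c)$ is isotopic to $\xi(c+\varepsilon)$ for every vector $\varepsilon$ of zeros and ones.

Every boundary component of every $N'_v$ lies over a circle of its diagram. So $\xi$ and $\xi'$ are isotopic to $\xi(c)$ and $\xi(c')$ for some ample $c$ and $c'$. Ampleness is a system of inequalities of the forms $c_v-c_w\le k$, $c_v\le k$ and $c_v\geq k$. Therefore the coordinatewise maximum $c^s=\max(c,c'-s)$ is ample for every integer $s\geq0$. We have $c^s=c$ for large $s$, and $c^{s-1}-c^s$ is a vector of zeros and ones. Thus $\xi(c)$ is isotopic to $\xi(\max(c,c'))$. By symmetry, so is $\xi(c')$.
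\end{proof}

\begin{proof}[Proof of (d)]
A shift adds two circles parallel to one end. By (c), a product of shifts that fixes an element of $\mathcal C(N_v)$ has total exponent zero. Changing the $\theta_e$ also has total exponent zero. So by Theorem \ref{thm:product}, if $\xi_{\bmm}$ is isotopic to $\xi_{\bn}$, then $\sum m_e=\sum n_e$.
\end{proof}

\section{Some explicit counts}\label{sec:count}

\begin{proof}[Proof of Corollary \ref{cor:count}]
The piece belonging to a node with $d$ legs is Seifert fibered over a sphere with $3-d$ punctures. A leg $z$ gives a singular fiber with $p/q=[z_1,\dots,z_l]$. By Theorems \ref{thm:product} and \ref{thm:graph}, $f(v)$ is the number of admissible diagrams on this piece up to shifts. In each case, every circle of an admissible diagram is parallel to an end in the complement of the pure points, and shifts add or remove such circles in pairs.

If $d=0$, the only remaining datum is the sign of the central region, so $f(v)=2$.

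If $d=1$, the base is an annulus. A pure point determines the sign of the region containing it, and a mixed point can be moved into any region. So there is one class for each choice of $\eta$, and $f(v)=z_1w(z)$.

If $d=2$, the base is a plane, and every standard circle bounds a disk. So both points must be pure. They lie in the same region, and hence have the same sign. A leg $z$ has $w(z)$ structures of each pure sign, so $f(v)=2w(z)w(z')$.
\end{proof}

For example, the plumbing studied in \cite{SS} has two nodes, each with two legs. Calling the legs $b^1,\dots,b^4$, we find $4\,w(b^1)\cdots w(b^4)$ families. This is twice the upper bound given there for each fixed number of half twists, in agreement with the fact that one unit of Giroux torsion is two half twists.

\begin{thebibliography}{99}

\bibitem{C1} V. Colin, \textit{Chirurgies d'indice un et isotopies de sph\`eres dans les vari\'et\'es de contact tendues}, C. R. Acad. Sci. Paris S\'er. I Math. 324 (1997).

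\bibitem{C2} V. Colin, \textit{Recollement de vari\'et\'es de contact tendues}, Bull. Soc. Math. France 127 (1999).

\bibitem{DG1} F. Ding and H. Geiges, \textit{A Legendrian surgery presentation of contact 3-manifolds}, Math. Proc. Cambridge Philos. Soc. 136 (2004).

\bibitem{DG2} F. Ding and H. Geiges, \textit{A unique decomposition theorem for tight contact 3-manifolds}, Enseign. Math. 53 (2007).

\bibitem{EMM} J. Etnyre, H. Min and A. Mukherjee, \textit{Non-loose torus knots}, arXiv:2206.14848.

\bibitem{GH} P. Ghiggini and K. Honda, \textit{Giroux torsion and twisted coefficients}, arXiv:0804.1568.

\bibitem{G1} E. Giroux, \textit{Structures de contact en dimension trois et bifurcations des feuilletages de surfaces}, Invent. Math. 141 (2000).

\bibitem{G2} E. Giroux, \textit{Structures de contact sur les vari\'et\'es fibr\'ees en cercles au-dessus d'une surface}, Comment. Math. Helv. 76 (2001).

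\bibitem{H1} K. Honda, \textit{On the classification of tight contact structures I}, Geom. Topol. 4 (2000).

\bibitem{H2} K. Honda, \textit{On the classification of tight contact structures II}, J. Differential Geom. 55 (2000).

\bibitem{H4} K. Honda, \textit{Factoring nonrotative $T^2\times I$ layers}, Geom. Topol. 5 (2001).

\bibitem{H3} K. Honda, \textit{Gluing tight contact structures}, Duke Math. J. 115 (2002).

\bibitem{HKM} K. Honda, W. Kazez and G. Mati\'c, \textit{Convex decomposition theory}, Int. Math. Res. Not. (2002).

\bibitem{L} R. Lutz, \textit{Structures de contact sur les fibr\'es principaux en cercles de dimension trois}, Ann. Inst. Fourier 27 (1977).

\bibitem{N} M. H. A. Newman, \textit{On theories with a combinatorial definition of ``equivalence''}, Ann. of Math. 43 (1942).

\bibitem{P} J. Pardon, \textit{Contact homology and virtual fundamental cycles}, J. Amer. Math. Soc. 32 (2019).

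\bibitem{SS} T. Shah and J. Simone, \textit{Tight contact structures on toroidal plumbed 3-manifolds}, arXiv:2412.10225.

\bibitem{S} J. Simone, \textit{Tight contact structures on some plumbed 3-manifolds}, arXiv:1710.06702.

\bibitem{W} A. Wand, \textit{Tightness is preserved by Legendrian surgery}, Ann. of Math. 182 (2015).

\bibitem{Y} M.-L. Yau, \textit{Vanishing of the contact homology of overtwisted contact 3-manifolds}, with an appendix by Y. Eliashberg, Bull. Inst. Math. Acad. Sin. (N.S.) 1 (2006).

\end{thebibliography}

\end{document}
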